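# COVARIANT MODE EXPANSIONS AND THE DE WITT TERM IN ALL DIMENSIONS

Claude

*Autonomous unpublished manuscript*

*We construct the path integral of supersymmetric De Rham quantum mechanics from covariant mode expansions of both bosons and fermions, and remove the cutoffs nonperturbatively. We prove that the bosonic measure requires the De Witt term with coefficient 1/8, and no noncovariant term. The fermions supply exactly this term, so that the classical action yields the grand canonical partition function for every chemical potential $\mu$. In odd dimensions the anomaly is an overall factor and does not affect the coefficient. We also determine how the fermionic contribution changes when $\mu$ grows as fast as the cutoff.*

---

It has been known since the work of De Witt [1] that a particle on a $D$-dimensional Riemannian manifold $\mathcal M$ calls for a path integral action of the form ($\hbar=1$)

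$$
S=\int \frac12 g_{ab}\dot x^a\dot x^b-\frac1\kappa R , \tag{1}
$$

where $R$ is the scalar curvature. Kärki and Niemi [2] proposed to fix $\kappa$ by starting from the supersymmetric De Rham theory and decoupling its fermions with a large chemical potential $\mu$. Summing diagrams they obtained the coefficient $\frac12(\frac12+\phi)^2$ for $R$, where $\phi$ labels the regularizations of an anomalous determinant [3]. For even $D$ symmetry selects $\phi=0$ and $\kappa=8$. For odd $D$ they were left with the three candidates $\phi=0,\pm\frac1{2D}$. They did not evaluate the bosonic integral, and left open whether its measure needs noncovariant counterterms.

Much has since been learned in perturbation theory. For the bosonic particle both time slicing [4] and mode regularization [5] need a $\Gamma\Gamma$ term besides $R/8$. Dimensional regularization needs only $R/8$ [6], but it is defined diagram by diagram. In the De Rham theory time slicing and dimensional regularization need no counterterm [7, 8], while mode regularization still needs a $\Gamma\Gamma$ term [8].

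The rigorous constructions are based on piecewise geodesic paths. Andersson and Driver [9] found no curvature term for a discretized $H^1$ metric on path space, and $1/\kappa=1/6$ for a discretized $L^2$ metric. For the $L^2$ metric itself and nonpositive curvature, Laetsch [10] found $1/\kappa=(2+\sqrt3)/(20\sqrt3)$. Time slicing has also been extended to vector bundles and to supersymmetric models [11]. None of these results concerns the mode expansions by which the measure of [2] is defined.

In this Letter we shall give a mode expansion that is covariant at every value of the cutoff, and evaluate both the bosonic and the fermionic integrals as the cutoffs are removed. We prove that the $L^2$ measure requires $\kappa=8$ in every dimension. We then prove that the supersymmetric integral converges to the operator partition function, with no counterterm, for all $\mu$ and all temperatures. There is no restriction on the curvature. To our knowledge these results are new. From [9] we take the use of Cartan's development and of induced Riemannian volumes. The new step is to rewrite the volume of the retained modes as a determinant over the *discarded* modes, where it can be estimated directly.

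We take $\mathcal M$ to be smooth, closed and oriented. The object of interest is

$$
Z_G=\mathrm{Str}\,e^{-\beta(\frac12\triangle+\mu N)}=\sum_{p=0}^D(-z)^p\,\mathrm{Tr}\,e^{-\frac\beta2\triangle_p},\qquad z=e^{-\beta\mu}, \tag{2}
$$

where $\triangle=dd^*+d^*d$ and $N$ is the form degree. From now on indices refer to orthonormal frames. We write $R(e_a,e_b)e_d=R_{abcd}e_c$ and $R_{bd}=R_{abad}$, with $R=R_{aa}$ positive on a sphere. If $\varepsilon_a$ and $i_a$ denote exterior multiplication and contraction, then $N=\varepsilon_ai_a$ and the Weitzenböck formula reads

$$
\triangle=\nabla^*\nabla+\mathcal R,\qquad \mathcal R=R_{ab}\,\varepsilon_ai_b+\tfrac12R_{abcd}\,\varepsilon_a\varepsilon_bi_ci_d . \tag{3}
$$

Up to the normalization of time, the classical action of [2] is

$$
S=\int_0^\beta\tfrac12|\dot x|^2+\bar\psi_a(\nabla_t+\mu)\psi_a+W,\qquad W=\tfrac14R_{abcd}\,\bar\psi_a\bar\psi_b\psi_c\psi_d . \tag{4}
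$$

We first define the bosonic measure. We fix a point $x_0$ and an oriented orthonormal frame $u(0):\mathbb R^D\to T_{x_0}\mathcal M$. A path from $x_0$ is determined by the components $v(t)$ of its velocity in the parallel frame,

$$
\dot x=u\,v,\qquad \nabla_tu=0 . \tag{5}
$$

It is $v$ that we expand in modes. With $\omega_k=(k-\frac12)\pi/\beta$, each of the families $c_k=\sqrt{2/\beta}\cos\omega_kt$ and $s_k=\sqrt{2/\beta}\sin\omega_kt$ is an orthonormal basis of $L^2[0,\beta]$. We set

$$
v(t)=\sum_{k=1}^n\xi_k\,c_k(t),\qquad \xi_k\in\mathbb R^D . \tag{6}
$$

These paths form a manifold of dimension $nD$, which depends neither on coordinates nor on $u(0)$. It inherits the $L^2$ metric $\int|\delta x|^2dt$, and we use the corresponding Riemannian volume,

$$
[dx]_n=\prod_{k=1}^n\Big(\frac{\omega_k}{\sqrt{2\pi}}\Big)^D d\mathrm{vol}_{L^2}. \tag{7}
$$

The constant is the one that normalizes the integral in flat space.

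We impose periodicity with a smeared delta function $\delta_\eta(x_0,x(\beta))$. It is continuous and nonnegative, has unit integral in its second argument, and vanishes beyond a distance $\eta$ smaller than the injectivity radius. Let $\tau$ be parallel transport from $x(\beta)$ to $x_0$ along the short geodesic. We write the holonomy as $u(0)^{-1}\tau u(\beta)=e^{-\beta\Theta}$, where $\Theta$ is real and antisymmetric and $\|\beta\Theta\|\le\pi$. This fixes $\Theta$ unless the holonomy has the eigenvalue $-1$, in which case any measurable choice will do.

The frame $u(t)e^{t\Theta}$ is periodic when its ends are identified by $\tau$. In this frame $\nabla_t=\partial_t+\Theta$, and we keep the lowest eigenmodes of this operator,

$$
\psi(t)=\sum_{|j|\le m}\psi_je^{2\pi ijt/\beta},\qquad \bar\psi(t)=\sum_{|j|\le m}\bar\psi_je^{-2\pi ijt/\beta}. \tag{8}
$$

With $S_F$ the fermionic part of (4) we define

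$$
F_m[x]=\prod_{j=1}^m(2\pi j)^{-2D}\int\prod_{|j|\le m}\prod_a d\bar\psi_{ja}\,d\psi_{ja}\;e^{-S_F}. \tag{9}
$$

For $\Theta=W=0$ this equals $d_m(\mu)^D$, where

$$
d_m(\mu)=\beta\mu\prod_{j=1}^m\Big(1+\frac{\beta^2\mu^2}{4\pi^2j^2}\Big)\ \xrightarrow{\,m\to\infty\,}\ 2\sinh\tfrac12\beta\mu . \tag{10}
$$

The regularized partition function is the finite dimensional integral

$$
Z^\eta_{nm}(\mu)=\int_{\mathcal M}d\mathrm{vol}(x_0)\int[dx]_n\;\delta_\eta(x_0,x(\beta))\,e^{-\frac12\int|\dot x|^2}\,F_m[x]. \tag{11}
$$

We shall establish three results. First, for every bounded continuous functional $f$ on continuous paths,

$$
\lim_{n\to\infty}\int[dx]_n\,e^{-\frac12\int|\dot x|^2}f(x)=\mathbb E\Big[f(x)\,e^{-\frac18\int_0^\beta R}\Big], \tag{12}
$$

where on the right $x$ is Brownian motion from $x_0$ with generator $-\frac12\triangle_0$. Thus the action (1) with $\kappa=8$ gives exactly the Wiener measure.

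Second, for every $\beta>0$ and every complex $\mu$,

$$
\lim_{\eta\to0}\ \lim_{n,m\to\infty}Z^\eta_{nm}(\mu)=e^{\beta\mu D/2}\,Z_G , \tag{13}
$$

where $n$ and $m$ may grow at arbitrary relative rates.

Third, let $\Lambda=2\pi m/\beta$ be the fermionic cutoff. Let $n$, $m$ and the real parameter $\mu$ tend to infinity together, with $\mu/\Lambda\to\alpha\in[0,\infty]$, and put

$$
\phi=-\frac1\pi\arctan\alpha . \tag{14}
$$

Then

$$
\lim_{\eta\to0}\ \lim\ \frac{Z^\eta_{nm}(\mu)}{d_m(\mu)^D}=\mathrm{Tr}\exp\Big\{-\beta\Big[\tfrac12\triangle_0+\tfrac18R-\tfrac12(\tfrac12+\phi)^2R\Big]\Big\}. \tag{15}
$$

In the proofs we set $\beta=1$, which is achieved by the rescaling $t\to t/\beta$, $g\to g/\beta$, $\mu\to\beta\mu$. The symbols $C$ and $c$ denote positive constants that do not depend on the cutoffs, the initial frame or the path. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms [12], and $\|\cdot\|$ for the operator norm or the $L^2$ norm of a function.

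We begin with the bosons. Since $\int|\dot x|^2=|\xi|^2$, the measure on the left of (12) is the standard Gaussian measure of the $\xi_k$ times a density $\rho_n(\xi)$. We regard the $\xi_k$ as the first members of one infinite Gaussian sequence. Then $\int_0^tv=\sum_{k\le n}\xi_ks_k/\omega_k$ is a partial sum of the Karhunen–Loève series of a Brownian motion in $\mathbb R^D$.

We use the following known theorem [13]. If a differential equation with smooth vector fields on a compact manifold is driven by these partial sums, its solutions converge to the Stratonovich solution, uniformly in $t$ and in probability. We apply it to (5) on the frame bundle. It shows that $x(t)$ and $u(t)$ converge to Brownian motion on $\mathcal M$ and its parallel frame [14]. Hence (12) follows if we show that

$$
\rho_n\ \longrightarrow\ \exp\Big\{-\frac18\int_0^1R(x(t))\,dt\Big\}\qquad\text{in }L^p\text{ for all }p<\infty . \tag{16}
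$$

For this we consider a variation $\delta x=uh$ with $h(0)=0$. The frame rotates by $q=u^{-1}\nabla_\delta u$. From (5) we get $\delta v=\dot h-qv$ and $\dot q=u^{-1}R(\dot x,\delta x)u$, with $q(0)=0$. If $I$ denotes integration from $0$ to $t$, this gives the formula of [9],

$$
I\delta v=(1-A)h,\qquad A=IB,\qquad (Bh)_c(s)=\int_0^sdr\,R_{abcd}(r)\,v_a(r)h_b(r)\,v_d(s). \tag{17}
$$

Both $I$ and $B$ are Hilbert–Schmidt operators, so $A$ is of trace class. It is also a Volterra operator with a bounded kernel, so its spectrum is $\{0\}$. By Lidskii's theorem $\det(1-A)=1$.

Let $P$ project each component onto $s_1,\dots,s_n$, and let $P'$ do the same for $c_1,\dots,c_n$. We put $Q=1-P$ and $Q'=1-P'$. Since $Ic_k=s_k/\omega_k$ we have $QI=IQ'$.

By (17) the tangent vector $\partial/\partial\xi_{ka}$ corresponds to $h=(1-A)^{-1}s_ke_a/\omega_k$. The factors $\omega_k$ cancel against (7). Therefore $\rho_n^2$ is the determinant of the block $POP$ of the positive operator $O=(1-A^*)^{-1}(1-A)^{-1}$. By the Schur complement formula it equals $\det O$ times the determinant of the block $QO^{-1}Q$. Since $\det O=1$, we arrive at the exact identity

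$$
\rho_n^2=\det\nolimits_Q\big[Q(1-A)(1-A^*)Q\big]=\det\nolimits_Q\big[(Q-X)(Q-X)^*\big],\qquad X=QA . \tag{18}
$$

The inverse of $1-A$, which contains the growth of the Jacobi fields, has disappeared.

The operator in (18) has the form $1-Y$, where $Y$ is selfadjoint, $\mathrm{tr}\,Y=2\,\mathrm{tr}X-\|X\|_2^2$ and $\|Y\|_2\le2\|X\|_2+\|X\|_2^2$. It follows that

$$
\ln\rho_n\le\|X\|_1, \tag{19a}
$$

$$
\ln\rho_n\le-\mathrm{tr}X+\tfrac12\|X\|_2^2, \tag{19b}
$$

$$
|\ln\rho_n+\mathrm{tr}X|\le C\|X\|_2^2\qquad\text{if }\|X\|_2\le\tfrac15 . \tag{19c}
$$

Indeed, by the minimax principle the $j$th largest of the singular values of $Q-X$ that exceed one is at most one plus the $j$th singular value of $X$. This gives (19a). For the other two we apply to each eigenvalue $y$ of $Y$ the inequalities $\ln(1-y)\le-y$ and, when $|y|\le\frac12$, $|\ln(1-y)+y|\le y^2$.

We have $\|B\|_2\le C|\xi|^2$, $\|QI\|\le1/n$ and $\|QI\|_2^2\le C/n$. Consequently

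$$
\|X\|_1\le\frac{C|\xi|^2}{\sqrt n},\qquad \|X\|_2\le\frac{C|\xi|^2}{n}. \tag{20}
$$

We also need bounds on the kernel $T(r,s)=\sum_{k>n}s_k(r)c_k(s)/\omega_k$ of $QI$ and on the kernel of $P'$,

$$
|T(r,s)|\le\frac{C}{1+n|r-s|},\qquad |P'(r,s)|\le\frac{Cn}{1+n|r-s|}. \tag{21}
$$

To see these, note that $T$ is the sum of the values at $t=r\pm s$ of $\sum_{k>n}\sin(\omega_kt)/\omega_k$. In both cases the distance $\ell$ from $t$ to the even integers is at least $|r-s|$. Summation by parts bounds the series by $C/(n\ell)$. It is also bounded by $C$, as we find by using $|\sin\omega_kt|\le\omega_k\ell$ for $k\le1/\ell$ and summing by parts beyond. Similarly $P'$ is the sum of the two values of $\sum_{k\le n}\cos\omega_kt=\sin(n\pi t)/(2\sin\frac{\pi t}2)$.

Contracting $b$ with $c$ in (17) we obtain

$$
-\mathrm{tr}X=\int_0^1dr\,R_{ab}(r)\,v_a(r)\,y_b(r),\qquad y(r)=(T_+v)(r)=\int_r^1T(r,s)\,v(s)\,ds . \tag{22}
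$$

By (21) we have $\|T_+\|_2^2\le C/n$, and the Schur test gives $\|T_+\|\le C\ln n/n$.

We can now bound the moments of $\rho_n$. We recall that an $L$-Lipschitz function of standard Gaussian variables exceeds its mean by $b$ with probability at most $e^{-b^2/2L^2}$ [15]. The function $|\xi|$ has $L=1$ and mean at most $\sqrt{nD}$. The function $\|y\|$ has $L\le\|T_+\|$ and mean at most $C/\sqrt n$. Hence the inequalities

$$
\|v\|=|\xi|\le2\sqrt{nD},\qquad \|y\|\le C/\sqrt n \tag{23}
$$

hold outside an event of probability at most $2\exp(-cn/\ln^2n)$. Where they hold, (19b), (20) and (22) give $\rho_n\le C$. On the exceptional event we use (19a), (20) and the Schwarz inequality. For large $n$ this yields

$$
\mathbb E\rho_n^p\le C^p+\sqrt2\,\Big(1-\frac{4pC}{\sqrt n}\Big)^{-nD/4}\exp\Big(-\frac{cn}{2\ln^2n}\Big). \tag{24}
$$

The middle factor grows only like the exponential of a multiple of $\sqrt n$, so the last term tends to zero. All moments are therefore bounded for large $n$, uniformly in $x_0$, and it suffices to prove (16) in probability.

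Next we show that $\|X\|_2\to0$. Let $\chi_r$ be the indicator function of $[r,1]$. From (17) and $QI=IQ'$,

$$
\|X\|_2^2\le C\int_0^1dr\,|v(r)|^2\,\|QI\chi_rv\|^2\le\frac C{n^2}\int_0^1dr\,|v(r)|^2\,\|Q'\chi_rv\|^2 .
$$

Each component of $v$ has covariance $P'$. Thus $\mathbb E|v(r)|^2\le2nD$, and by (21)

$$
\mathbb E\|Q'\chi_rv\|^2=\mathrm{tr}\big[\chi_rP'(1-\chi_r)P'\big]=D\int_0^rdt\int_r^1ds\,P'(t,s)^2\le C\ln n .
$$

Centered jointly Gaussian variables satisfy $\mathbb E(a^2b^2)\le3\,\mathbb Ea^2\,\mathbb Eb^2$. We conclude that

$$
\mathbb E\|X\|_2^2\le C\,\frac{\ln n}{n}. \tag{25}
$$

According to (19c), only the trace (22) survives in $\ln\rho_n$.

To evaluate it we consider $\int_0^tv_ay_b\,dr$ for fixed $t$. This is a quadratic form in $\xi$ with Hilbert–Schmidt norm at most $\|T_+\|_2$, so its variance is at most $C/n$. For $r<s$ the kernel of $I$ vanishes, and hence $T(r,s)=-\sum_{k\le n}s_k(r)c_k(s)/\omega_k$. In this region $\partial_rT=-P'$ and $T(0,s)=0$. The mean is therefore the integral of a total derivative,

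$$
\begin{aligned}
\mathbb E\int_0^tv_ay_b\,dr&=\delta_{ab}\int_0^1ds\int_0^{\min(s,t)}dr\;T(r,s)P'(r,s)\\
&=-\frac{\delta_{ab}}2\Big[\int_0^tT(s^-,s)^2\,ds+\int_t^1T(t,s)^2\,ds\Big].
\end{aligned} \tag{26}
$$

The last integral is $O(1/n)$ by (21). In the first one, $-T(s^-,s)=\sum_{k\le n}\sin(2\omega_ks)/\omega_k$ is the Fourier series of a square wave, and converges boundedly to $\frac12$ for $0<s<1$. Thus, in probability,

$$
\int_0^tv_ay_b\,dr\ \longrightarrow\ -\frac12\Big(\frac12\Big)^2\delta_{ab}\,t . \tag{27}
$$

It remains to insert the Ricci tensor. The functions $R_{ab}(r)$ in (22) converge uniformly, in probability, to their continuous Brownian counterparts. We approximate the latter by step functions on a fixed grid, to which (27) applies. When (23) holds we have $\int|v||y|\,dr\le C$, so the error is at most $C$ times the uniform distance to the step functions. Letting first $n\to\infty$ and then refining the grid, we find $-\mathrm{tr}X\to-\frac18\int R$ in probability. This proves (16) and (12).

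We now turn to the fermions. Determinant bounds are a standard tool for removing cutoffs from Berezin integrals [16]. We need one that holds for the sharp cutoff (8), for any strength of the interaction, and uniformly in the chemical potential. We expand around the free action $\int\bar\psi(\partial_t+\nu)\psi$ with a real $\nu\ge1$, to be chosen later. Its propagator is

$$
\langle\psi_a(t)\bar\psi_b(0)\rangle=\delta_{ab}G_m(t),\qquad G_m(t)=\sum_{|j|\le m}\frac{e^{2\pi ijt}}{2\pi ij+\nu}. \tag{28}
$$

We have $|G_m(t)|\le C$ for all $m$, $t$ and $\nu$. Indeed, the cosine terms are absolutely summable, with sum at most $\frac32$. For $|t|\le\frac12$ each sine term with $1\le j\le1/|t|$ is at most $2|t|$. The remaining sine coefficients $4\pi j/(\nu^2+4\pi^2j^2)$ are bounded by $|t|$ and have at most one turning point, so that summation by parts applies.

The vertex is $V(t)=\bar\psi(\mu-\nu+\Theta)\psi+W$, and (9) becomes the finite sum

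$$
F_m=d_m(\nu)^D\sum_{k}\frac{(-1)^k}{k!}\int d^kt\;\langle V(t_1)\cdots V(t_k)\rangle . \tag{29}
$$

Let $K\ge1$ bound the sum of the suprema of the coefficients of the monomials in $V$. It can be chosen to depend only on $\mathcal M$ and $|\mu-\nu|$. For each choice of monomials, Wick's theorem gives up to a sign the determinant of an $l\times l$ matrix $\mathcal G$ with entries $\delta_{ab}G_m(t_i-t_{i'})$. Here $k\le l\le2k$, and each vertex occupies at most two rows and two columns.

We split $G_m=G^<+G^>$ into the modes with $|j|\le J$ and the rest, and split $\mathcal G$ accordingly. Each Fourier mode contributes to $\mathcal G$ a coefficient of modulus at most one, times a product of two matrices of Hilbert–Schmidt norm $\sqrt l$. Hence $\|\mathcal G^<\|_1\le(2J+1)l$. For the rest we have

$$
\|\mathcal G^>\|_1\le\sqrt l\,\|\mathcal G^>\|_2\le2l\sqrt\sigma,\qquad \sigma=\frac1k\sum_{i=1}^k\sigma_i,\qquad \sigma_i=\sum_{i'=1}^k|G^>(t_i-t_{i'})|^2 .
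$$

The inequality between the geometric and arithmetic means of the singular values then gives

$$
|\det\mathcal G|\le\big(2J+1+2\sqrt\sigma\big)^{2k}\le(4J+2)^{2k}+16^k\sigma^k .
$$

We put $\lambda=64K$. Since $|G^>|\le C$ and $\int|G^>|^2\le1/J$, we can choose $J$, depending only on $K$, so that $\int_0^1\exp(\lambda|G^>|^2)\,dt\le2$. By convexity,

$$
\frac{\lambda^k}{k!}\int d^kt\;\sigma^k\le\int d^kt\;e^{\lambda\sigma}\le\int d^kt\;e^{\lambda\sigma_1}\le2^ke^{C\lambda}.
$$

The $k$th term of the sum in (29) is therefore bounded by

$$
\frac{K^k(4J+2)^{2k}}{k!}+2^{-k}e^{C\lambda}. \tag{30}
$$

This is summable, and for given $K$ it is independent of $m$, $\nu$ and the path. We may thus take limits term by term. The determinants do not depend on the path, so whenever they converge in $L^1(d^kt)$ the sum converges *uniformly over all paths*.

We first keep $\mu$ fixed and choose $\nu=1$. Away from the integers $G_m(t)$ converges boundedly to the periodic function $G$ that equals $e^{-t}/(1-e^{-1})$ for $0<t<1$. At the jump, $G_m(0)\to G(0^-)+\frac12$.

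Now $G$ is also the time ordered two point function of $i_a$ and $\varepsilon_a$ in the normalized supertrace with weight $e^{-N}$. The operator form of Wick's theorem produces the same determinants, except that $G(0^-)$ appears within a normal ordered vertex. The limit of (29) is consequently a Dyson series. Its interaction is obtained from $V$ by substituting $\bar\psi\to\varepsilon$, $\psi\to i$ in normal order and adding all self-contractions $\bar\psi_a\psi_b\to-\frac12\delta_{ab}$. This is the familiar Weyl ordering. It turns $\bar\psi_a\psi_a$ into $N-\frac D2$, it leaves the traceless $\Theta$ term unchanged, and by (3)

$$
W\ \longrightarrow\ \tfrac14R_{abcd}\,\varepsilon_a\varepsilon_bi_ci_d+\tfrac12R_{ab}\,\varepsilon_ai_b-\tfrac18R=\tfrac12\mathcal R-\tfrac18R . \tag{31}
$$

The prefactor $d_m(1)^D$ tends to the supertrace of $e^{-(N-D/2)}$ on the exterior algebra of $\mathbb R^D$. In the periodic frame, $\partial_t+\Theta_{ab}\varepsilon_ai_b$ is the covariant derivative on forms. Summing the series we obtain, uniformly over all paths,

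$$
F_m[x]\ \longrightarrow\ e^{\frac18\int R}\ \mathrm{str}\big[e^{-\mu(N-\frac D2)}\,\tau\,\mathcal P(1)\big]. \tag{32}
$$

Here $\mathrm{str}$ is the supertrace on forms at $x_0$, and $\mathcal P$ solves $\nabla_t\mathcal P=-\frac12\mathcal R\mathcal P$ along the path with $\mathcal P(0)=1$.

We insert this in (11). Because of (24) and the uniformity in (32), the error vanishes as $m\to\infty$, uniformly for large $n$. The factor $e^{\frac18\int R}$ cancels the limit (16) of the bosonic density. What remains is a bounded continuous functional of the frame $u(t)$, so we may pass to Brownian motion. The bound (24) also allows us to take the limit under the integral over $x_0$.

The Feynman–Kac formula for forms [14] states that $(e^{-\triangle/2}\omega)(x_0)=\mathbb E[\mathcal P(1)^*\omega(x(1))]$. If $\mathcal K(x_0,x_1)$ is the kernel of $e^{-\triangle/2}$, then transposing under the supertrace gives

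$$
\lim_{n,m\to\infty}Z^\eta_{nm}(\mu)=\int d\mathrm{vol}(x_0)\,d\mathrm{vol}(x_1)\;\delta_\eta(x_0,x_1)\ \mathrm{str}\big[e^{-\mu(N-\frac D2)}\,\mathcal K(x_0,x_1)\,\tau^*\big]. \tag{33}
$$

Since $\mathcal K$ is continuous, the limit $\eta\to0$ yields (13).

For the joint limit (15) we choose instead $\nu=\mu$, so that $K$ stays bounded. Now $\int|G_m|^2\le\sum_j(\mu^2+4\pi^2j^2)^{-1}\to0$. Hence every contraction between distinct vertices disappears from the integrals in (29), and only tadpoles survive. This is the mechanism found in [2], and (30) justifies it for the whole series. The value of the tadpole follows by comparing a sum with an integral,

$$
G_m(0)=\sum_{|j|\le m}\frac{\mu}{\mu^2+4\pi^2j^2}=\frac1\pi\arctan\frac\Lambda\mu+O\Big(\frac1\mu\Big)\ \longrightarrow\ \frac12+\phi, \tag{34}
$$

with $\phi$ as in (14). Since $\Theta$ is traceless we have $\langle V(t)\rangle=-\frac12G_m(0)^2R$. Consequently, uniformly over all paths,

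$$
\frac{F_m[x]}{d_m(\mu)^D}\ \longrightarrow\ \exp\Big\{\frac12\Big(\frac12+\phi\Big)^2\int R\Big\}. \tag{35}
$$

We combine this with (12) and (24), use the scalar Feynman–Kac formula, and let $\eta\to0$ as before. This proves (15).

We restore $\beta$ and return to the question of odd dimensions. Whenever $\mu/\Lambda\to0$, the fermions generate in (35) the De Witt term with

$$
\kappa=8\qquad\text{for every }D, \tag{36}
$$

and (15) is the partition function of the free particle. By (12) this value is also the one that the bosonic measure demands. The alternatives $\phi=\pm\frac1{2D}$ of [2] would leave a nonzero multiple of $R$ in the Hamiltonian.

The anomaly of [3] is nevertheless present, and (13) locates it exactly. Interchanging $\psi$ and $\bar\psi$ in (9) gives $F_m(-\mu)=(-1)^DF_m(\mu)$, so Hodge duality holds at every value of the cutoff. Under the shift $\mu\to\mu+2\pi i/\beta$ the function $Z_G$ is invariant, while the prefactor in (13) changes by $(-1)^D$. For odd $D$ we can restore the shift symmetry, at the cost of Hodge duality, by multiplying with $e^{\pm\beta\mu/2}$. This is the half-integer Chern–Simons term known from the perturbative treatment of the spinning particle [7]. It does not depend on the fields, and changes neither (28) nor $\kappa$.

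In [2] such a factor reached $\kappa$ because the tadpole was defined as the logarithmic derivative of the determinant with the factor included. In our construction a nonzero $\phi$ has a different origin. It arises only when $\mu$ is comparable to the cutoff or larger, and (14) is the same in even and odd dimensions.

Finally we comment on the scope of these results. The value (36) belongs to the measure (7), and does not conflict with the other values found for piecewise geodesic paths [9, 10]. The absence of $\Gamma\Gamma$ terms shows that they are not a necessary feature of a sharp mode cutoff, since they disappear when the velocity is expanded in a parallel frame. We have removed the width $\eta$ after the mode cutoffs, and have not shown that this order can be reversed.

In conclusion, we have constructed the path integral of the De Rham theory from covariant mode expansions, and proved that its classical action gives the grand canonical partition function. The bosonic measure contributes $\exp(-\frac18\int R)$ and the fermions contribute its inverse. In both cases the coefficient is $\frac12(\frac12)^2$, where the inner $\frac12$ comes from a Fourier series evaluated at a unit jump. The De Witt term thus has $\kappa=8$ in odd as well as even dimensions, and no noncovariant counterterm is needed.
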